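\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\lat}{\mathfrak{T}}
\newcommand{\plat}{\mathfrak{P}}
\newcommand{\MAG}{\mathcal{M}}
\newcommand{\DMAG}{\mathcal{M}^{\to}}
\newcommand{\BMAG}{\mathcal{B}}
\newcommand{\bi}{\leftrightarrow}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\spo}{sp}
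\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\ant}{ant}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\reach}{reach}

\title{The number of independence tests needed to learn\\ sparse causal models with hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many conditional independence (CI) tests are needed to learn a causal model on $d$ observed variables when other variables are hidden.
For maximal ancestral graphs of degree at most $k$, the FCI+ algorithm uses $O(d^{2k+4})$ tests, while $O_k(d^2)$ tests suffice when nothing is hidden.
We determine the optimal exponent of $d$ up to an additive constant.
It is $k+O(1)$ in general, and $k/2+O(1)$ when there is confounding but no selection bias.
In particular, no test-based algorithm is fixed-parameter tractable in the degree.
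If only the number of parents and undirected neighbours of each node is bounded, by $t$, we show that polynomially many tests still suffice and that the exponent is $2t+O(1)$.
Our main tool is the neighbourhood lattice of Amini, Aragam and Zhou, which replaces the search for one separating set by the search for any member of an interval of sets.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the cost of recovering a causal graph from conditional independence (CI) tests.
When some common causes go unrecorded, or when the sample is subject to selection, the CI relations among the observed variables are described by a maximal ancestral graph (MAG) \citep{richardson2002}.
Given a CI oracle, the FCI algorithm recovers this graph up to Markov equivalence \citep{spirtes1999,spirtes2000,zhang2008}.

FCI can use exponentially many tests even on sparse graphs.
\citet{claassen2013} showed that this is avoidable: their FCI+ algorithm uses $O(d^{2k+4})$ tests on a MAG with $d$ nodes and maximum degree $k$.
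For directed acyclic graphs (DAGs) much better bounds hold.
The PC algorithm uses $O(d^{k+2})$ tests, and methods based on Markov boundaries use only $O(d^2+dk^22^k)$ \citep{mokhtarian2021}.
As far as we know, the bound for FCI+ has not been improved, and no lower bound that is superquadratic in $d$ has been proved for fixed $k$.
It has thus been open whether hidden variables force the exponent to grow with $k$, and if so how fast.
We answer both questions.

\subsection{Searching for an Interval: The Idea in the Simplest Case}

In a DAG, a node $y$ is separated from its other non-descendants by its parents, and the PC algorithm looks for this set among roughly $d^k$ candidates.
But the parents are only one of many sets that would do.
\citet{amini2022} proved that the conditioning sets in which $y$ has a given Markov boundary form an interval of the subset lattice, which they call a \emph{neighbourhood lattice}.
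Here the interval runs from the parents of $y$ up to the set of all its non-descendants.
If $y$ is a sink, the top of the interval consists of all the other nodes, and there is nothing to search for.

The interval still exists in a MAG, but its top is lower: it must also omit the descendants of every node that shares a hidden cause with $y$.
The bottom of the interval is specified by the parents of $y$, and the top by its remaining neighbours.
One of these two groups has at most $k/2$ members.
This suggests an algorithm that enters each interval from whichever end is cheaper to guess.
It also suggests a hard instance, namely a graph in which every nontrivial interval is hard to reach from both ends.

\subsection{The Main Consequence: Optimal Exponents}

Both suggestions can be carried out, and the resulting exponents match up to an additive constant.

\begin{theorem}[Informal]\label{thm:informal}
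Fix $k\ge7$ and $t\ge1$. Up to factors that do not depend on $d$, the number $Q$ of CI tests needed to learn a MAG on $d$ nodes satisfies
\[
\begin{array}{rcll}
d^{k-6}&\lesssim\;Q\;\lesssim& d^{k+2} &\text{for degree at most $k$,}\\[2pt]
d^{\lceil k/2\rceil-3}&\lesssim\;Q\;\lesssim& d^{\lceil k/2\rceil+2} &\text{for degree at most $k$ and no selection bias,}\\[2pt]
d^{2t}&\lesssim\;Q\;\lesssim& d^{2t+3} &\text{for at most $t$ parents or undirected neighbours.}
\end{array}
\]
\end{theorem}

\noindent
The upper bounds (Corollary~\ref{cor:general} and Theorem~\ref{thm:half}) come from deterministic algorithms that test one pair of variables at a time.
The lower bounds (Theorem~\ref{thm:lower} and Proposition~\ref{prop:parents}) hold for adaptive randomized algorithms that may test arbitrary sets of variables.

\subsection{Our Contributions}

\begin{enumerate}[itemsep=4pt]
\item \emph{Parent lattices and candidate lists} (Section~\ref{sec:lat}).
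We identify the neighbourhood lattice generated by the parents of a node (Lemma~\ref{lem:plat}).
We then show that, once these lattices have been entered, the parents of each node are confined to a list whose length does not depend on $d$ (Theorem~\ref{thm:lists}).

\item \emph{Algorithms} (Section~\ref{sec:comp}).
We show that the remaining separating sets can be built from parents alone (Theorem~\ref{thm:complete}).
Together with the lists, this halves the exponent of FCI+.
Without selection bias we halve its leading term again (Theorem~\ref{thm:half}).

\item \emph{Lower bounds} (Section~\ref{sec:lower}).
We construct sparse MAGs in which it is hard to find even one CI relation (Theorem~\ref{thm:lower}).
This rules out every bound of the form $f(k)\,d^{o(k)}$.
\end{enumerate}

\subsection{Related Work}

The closest work is \citet{claassen2013}.
Other responses to the cost of FCI weaken the output, as in RFCI \citep{colombo2012}, or assume that separation is local \citep{chen2023}.
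Markov boundaries were used to learn DAGs by \citet{margaritis1999} and \citet{mokhtarian2021}, and to learn MAGs by \citet{akbari2021}.
The last paper gives nearly matching upper and lower bounds in a different parameter, which counts a bidirected component together with its parents.
Its bounds are exponential in that parameter, which can be of order $d$ already for $k=2$.

The neighbourhood lattice is due to \citet{amini2022}.
It exists in every compositional graphoid, a class that contains the separation models of MAGs \citep{sadeghi2014}; see \citet{boege2025} for a survey of the axioms.
Amini et al.\ use it to list all CI relations when relative Markov boundaries are small.
Bounded degree does not imply this condition (Example~\ref{ex:path}), and they do not consider our question.

Several of our subroutines are borrowed.
Shrinking a separator one node at a time goes back to \citet{tian1998}.
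Adding one node to a separator in order to detect non-ancestors appears in \citet{spirtes1999} and \citet{claassen2011}, and is used in FCI+.
Retesting a separator against third nodes is a step of RFCI.
Closing a set under stored separators is the ``hierarchy'' of \citet{claassen2013}.
They start it from all ancestors adjacent to the pair being tested, and we show that the parents suffice.

\subsection{Notation}

The node set is $V$, with $|V|=d$, and $V_{-y}=V\setminus\{y\}$.
We drop braces around single nodes and write unions by juxtaposition, so that $xyZ=\{x,y\}\cup Z$.
The interval $[I,M]$ is the family of sets $S$ with $I\subseteq S\subseteq M$.
Subscripts in $O_k(\cdot)$ and $\Omega_k(\cdot)$ show what the constants may depend on.
We often use that an $m$-element set has at most $(m+1)^s$ subsets of size at most $s$.

\section{Background}
\label{sec:bg}

We collect here what is needed about ancestral graphs and define the query model.
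A reader interested only in confounding may ignore undirected edges, and read $\bd$ as ``parents'' and $\ant$ as ``ancestors''.

\subsection{Ancestral graphs and separation}

A mixed graph $G$ has at most one edge between two distinct nodes, of the form $u\to v$, $u\bi v$ or $u-v$.
Each end of an edge is an arrowhead or a tail.
The \emph{skeleton} is obtained by forgetting these marks, and degrees and distances refer to the skeleton.
We write $\pa(y)$, $\ch(y)$ and $\spo(y)$ for the nodes $u$ with $u\to y$, $y\to u$ and $u\bi y$, the last being the \emph{spouses} of $y$.
The set $\bd(y)$ consists of the parents and the undirected neighbours of $y$.
Let $\ant(T)$ and $\de(T)$ be the smallest supersets of $T$ that are closed under $\bd$ and under $\ch$, respectively.
A set $T$ is \emph{anterior} if $\ant(T)=T$.

The graph is \emph{ancestral} if, whenever an edge between $u$ and $v$ has an arrowhead at $v$,
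\begin{enumerate}[label=(A\arabic*),leftmargin=50pt]
\item\label{A1} $v\notin\ant(u)$, and
\item\label{A2} no undirected edge meets $v$.
\end{enumerate}
It follows from \ref{A2} that
\begin{equation}\label{eq:arrow}
\text{if some edge has an arrowhead at $v$, then}\quad v\in\ant(w)\iff w\in\de(v).
\end{equation}

An inner occurrence of a node on a walk is a \emph{collider} if both adjoining edges have arrowheads there, and a \emph{non-collider} otherwise.
For $Z\subseteq V\setminus xy$, a walk between $x$ and $y$ is \emph{$Z$-open} if it lies in $\ant(xyZ)$ and none of its non-colliders belongs to $Z$.
We write $x\indep y\mid Z$, and call $Z$ a \emph{separator} of $x$ and $y$, if there is no such walk.
For disjoint sets, $A\indep B\mid Z$ means that $x\indep y\mid Z$ for all $x\in A$ and $y\in B$.

This is the usual $m$-separation.
Indeed, by \citet[Theorem~3.18]{richardson2002}, $x$ and $y$ are $m$-connected given $Z$ if and only if they are joined by a path avoiding $Z$ in the augmented graph on $\ant(xyZ)$.
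Two nodes are adjacent in that graph when they are joined, within $\ant(xyZ)$, by a path whose inner nodes are all colliders.
Cutting an open walk at its non-colliders gives such a connection, and concatenating collider paths gives an open walk.

An ancestral graph is \emph{maximal}, or a MAG, if every non-adjacent pair has a separator.
The following facts are essentially known; Appendix~\ref{app:sep} has a short proof.

\begin{lemma}\label{lem:sep}
Suppose that $x\indep y\mid Z$ in an ancestral graph, and let
\begin{equation}\label{eq:F}
F=xyZ\cup\{v\notin xyZ:\;x\indep y\mid Zv\}.
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item If no set $Z\setminus z$ with $z\in Z$ separates $x$ and $y$, then $Z\subseteq\ant(xy)$.
\item The set $F$ is anterior.
\item If $v\in F\setminus xyZ$, then $x\indep v\mid Z$ or $y\indep v\mid Z$.
\end{enumerate}
\end{lemma}

\subsection{The query model}

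Two MAGs are \emph{Markov equivalent} if they have the same separations.
By maximality, they then have the same skeleton.
A \emph{query} to an unknown MAG asks whether $A\indep B\mid S$, where $A,B,S$ are disjoint and $A,B$ are nonempty.
For a class $\mathcal G$ of MAGs on $V$, let $Q(\mathcal G)$ be the least $q$ such that some adaptive randomized algorithm makes at most $q$ queries and, for every $G\in\mathcal G$, returns the equivalence class of $G$ with probability at least $2/3$.
We consider three classes:
\begin{itemize}
\item $\MAG_{d,k}$, the MAGs of maximum degree at most $k$;
\item $\DMAG_{d,k}$, those members of $\MAG_{d,k}$ that have no undirected edges, as is the case when there is no selection bias;
\item $\BMAG_{d,t}$, the MAGs with $|\bd(y)|\le t$ for all $y$, and any number of children and spouses.
\end{itemize}
Given the skeleton and one separator for each non-adjacent pair, the orientation rules of FCI return the equivalence class without further queries \citep{zhang2008}.
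Our algorithms therefore stop once they have this information.

\subsection{Examples}

\begin{example}[Large Markov boundaries]\label{ex:path}
In the path $1\bi2\bi\cdots\bi d$, no two nodes are separated by the set of all other nodes.
The degree is two, but every Markov boundary has $d-1$ elements.
\end{example}

\begin{example}[A separator that is not local]\label{ex:dsep}
Consider the standard example with edges
\[
1\to2,\quad 1\to3,\quad 2\to4,\quad 3\to5,\quad 2\bi5,\quad 3\bi4.
\]
Here $2\indep3\mid1$, $1\indep4\mid2$ and $1\indep5\mid3$.
The only separator of $4$ and $5$ is $\{1,2,3\}$, although node $1$ is adjacent to neither.
Pairs of this kind cause the exponential search in FCI.
\end{example}

\section{Parent lattices and candidate lists}
\label{sec:lat}

Throughout this section and the next, $G$ is a fixed MAG.
We first describe the interval that the algorithms aim for, and then what is learned by entering it.

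\subsection{The parent lattice}

For $S\subseteq V_{-y}$, the relative Markov boundary $m(y;S)$ is the smallest $U\subseteq S$ with $y\indep S\setminus U\mid U$.
The neighbourhood lattice $\lat_y(S)$ is the family of all $U\subseteq V_{-y}$ with $m(y;U)=m(y;S)$.
It is an interval \citep[Theorem~3.2]{amini2022}.
We need only one such lattice for each node.

\begin{definition}
The \emph{parent lattice} of $y$ is $\plat_y=\lat_y(\bd(y))$. We also put
\[
R(y)=\de\bigl(\ch(y)\cup\spo(y)\bigr).
\]
\end{definition}

The next lemma is a form of the local Markov property \citep[cf.][]{richardson2003}. It is proved in Appendix~\ref{app:plat}.

\begin{lemma}\label{lem:plat}
For every node $y$:
\begin{enumerate}[label=(\alph*)]
\item $V\setminus R(y)$ is anterior and contains $y$. In particular, $R(y)\cap\ant(y)=\emptyset$.
\item $\plat_y=[\bd(y),\,V_{-y}\setminus R(y)]$.
\item If $S\in\plat_y$ and $u\in V_{-y}$ lies outside $\bd(y)\cup R(y)$, then $y\indep u\mid S\setminus u$.
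\end{enumerate}
\end{lemma}

\subsection{Probing a lattice}

Our algorithms maintain an undirected graph $H$ on $V$, initially complete.
For each pair $xy$ that has been deleted from $H$, they store a separator $Z_{xy}$ and a set $F_{xy}$.
These data change only through the two procedures of Algorithm~\ref{alg:probe}.
By a \emph{state} we mean their values at a time when no call to either procedure is in progress.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Procedure{probe}{$y,S$}
\ForAll{$u\in V_{-y}$}
\State \textbf{if} $uy\in H$ and $y\indep u\mid S\setminus u$ \textbf{then} \textproc{delete}$(y,u,S\setminus u)$
\EndFor
\EndProcedure
\Procedure{delete}{$x,y,Z$}
\State Remove $xy$ from $H$.
\State \textbf{while} $x\indep y\mid Z\setminus z$ for some $z\in Z$ \textbf{do} $Z\gets Z\setminus z$
\State Store $Z_{xy}\gets Z$, and store the set \eqref{eq:F} as $F_{xy}$.
\State \textproc{probe}$(x,Z)$; \textproc{probe}$(y,Z)$
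\EndProcedure
\end{algorithmic}
\caption{Try a conditioning set $S\subseteq V_{-y}$ and record the separations found.}
\label{alg:probe}
\end{algorithm}

The graph $H$ always contains the skeleton, and $Z_{xy}\subseteq\ant(xy)$ by Lemma~\ref{lem:sep}(a).
Each pair is deleted at most once, at a cost of $O(d^2)$ queries apart from nested deletions.
Hence all calls to \textsc{delete} together cost $O(d^4)$ queries.
Beyond this, a probe costs fewer than $d$ queries.

\begin{definition}
A node $y$ is \emph{settled} if all its neighbours in $H$ lie in $\bd(y)\cup R(y)$.
\end{definition}

By Lemma~\ref{lem:plat}(c), \emph{a single probe with any $S\in\plat_y$ settles $y$}, and $y$ then stays settled.
By Lemma~\ref{lem:plat}(a),
\begin{equation}\label{eq:settled}
\text{if $y$ is settled, then its only $H$-neighbours in $\ant(y)$ are the members of $\bd(y)$.}
\end{equation}
The algorithms do not know which nodes are settled. The notion is used only in the analysis.

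\subsection{Candidate lists}

Write $v\preceq x$ if every stored set $F_{uw}$ that contains $x$ also contains $v$.
This is a preorder.
By Lemma~\ref{lem:sep}(b), $v\in\ant(x)$ implies $v\preceq x$.

\begin{definition}
The \emph{candidate list} of $x$ is $L(x)=\{v:\;vx\in H,\ v\preceq x\}$.
\end{definition}

The lists can be read off the state.
Our main structural result is that they are short, even when $H$ has large degrees.

\begin{theorem}\label{thm:lists}
In every state, the following hold for every node $x$.
\begin{enumerate}[label=(\alph*)]
\item $\bd(x)\subseteq L(x)$.
\item If $v\in L(x)$ and both $v$ and $x$ are settled, then their distance in $G$ is at most two.
\item If $v\in L(x)\setminus\ant(x)$, then $\pa(v)\subseteq L(x)\cup x$.
\item Suppose that $G\in\DMAG_{d,k}$ and that every node with at most $k/2$ parents is settled. If $x$ is settled, then $|L(x)|\le k^3$.
\end{enumerate}
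\end{theorem}

\noindent
The proof is in Appendix~\ref{app:lists}.
By part~(b), if $G\in\MAG_{d,k}$ and all nodes are settled, then every list has at most $k^2$ members.

\begin{example}\label{ex:dsep2}
In Example~\ref{ex:dsep} we have $R(4)=\{3,5\}$ and $\plat_4=[\{2\},\{1,2\}]$.
Similarly, $\plat_5=[\{3\},\{1,3\}]$ and $\plat_2=[\{1\},\{1,3\}]$.
Settling these three nodes deletes the pairs $14$, $15$ and $23$.
The definition of a settled node allows the pair $45$ to survive, because $5\in R(4)$ and $4\in R(5)$.
\end{example}

\section{Algorithms and upper bounds}
\label{sec:comp}

Section~\ref{sec:lat} divides the problem in two:
\begin{enumerate}[label=(Q\arabic*),leftmargin=50pt]
\item Once every node is settled, how do we find the remaining separators?
\item How many probes does it take to settle every node?
\end{enumerate}

\subsection{Completing the skeleton}

Let $\cl(T)$ be the smallest superset of $T$ that contains $Z_{uv}$ whenever it contains a deleted pair $uv$.
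Computing it takes no queries.
Algorithm~\ref{alg:complete} guesses the parents of a pair from the candidate lists and conditions on the closure.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\State Compute the lists $L(x)$, and keep them fixed below.
\For{$j=1,\dots,d$}
\ForAll{pairs $xy$ and sets $P\subseteq L(x)\cup L(y)$ with $|P|\le2t$}
\State $Z\gets\cl(xyP)\setminus xy$
\State \textbf{if} $xy\in H$ and $x\indep y\mid Z$ \textbf{then} \textproc{delete}$(x,y,Z)$
\EndFor
\EndFor
\end{algorithmic}
\caption{Complete the skeleton, given a bound $t$ on the sets $\bd(y)$.}
\label{alg:complete}
\end{algorithm}

\begin{theorem}\label{thm:complete}
Let $G\in\BMAG_{d,t}$, and start Algorithm~\ref{alg:complete} in a state in which every node is settled and every list has at most $\lambda$ members.
Then it ends with $H$ equal to the skeleton of $G$.
It makes at most $(2\lambda+1)^{2t}d^3$ queries outside the calls to \textsc{delete}.
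\end{theorem}

\noindent
The proof is in Appendix~\ref{app:complete}.
The simplest answer to (Q2) is to probe every pair $(y,S)$ with $|S|\le t$.
This enters each parent lattice at its bottom and costs at most $d^{t+2}$ queries.
We may always take $\lambda=d$ in Theorem~\ref{thm:complete}.
For degree at most $k$ we may take $t=k$ and $\lambda=k^2$. This proves:

\begin{corollary}\label{cor:general}
For all $k,t\ge1$,
\[
Q(\MAG_{d,k})\le d^{k+2}+(2k^2+1)^{2k}d^3+O(d^4),
\qquad
Q(\BMAG_{d,t})=O_t(d^{2t+3}).
\]
\end{corollary}

\noindent
For fixed $k\ge2$, the first bound has the same order as the usual bound for the PC algorithm on DAGs.

\begin{example}
Continuing Example~\ref{ex:dsep2}, take $xy=45$ and $P=\{2,3\}$.
The closure adds $Z_{23}=\{1\}$, which produces the separator $\{1,2,3\}$.
\end{example}

\subsection{Entering lattices from above}

Now suppose that $G$ has no undirected edges.
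Nodes with at most $k/2$ parents can be settled as before.
Any other node has fewer than $k/2$ spouses, so we would like to guess those and leave out their descendants.
The difficulty is that descendants can be traced only through the part of the graph that has already been learned.
The preorder $\preceq$ will locate such a part.

Write $v\prec y$ if $v\preceq y$ and $y\not\preceq v$, and put
\[
A_y=\{v:\;v\prec y\},\qquad U_y(z)=\{v\in A_y:\;z\in L(v)\}.
\]
For a node $z$ and a set $E$ of presumed children of $z$, consider the smallest collection of ordered pairs that contains $(z,v)$ for all $v\in E$ and obeys the following rule: if it contains $(u,v)$, the pair $uw$ is deleted and $v\in Z_{uw}$, then it contains $(v,w)$.
Let $\reach(z,E)$ consist of $z$ and the second entries of these pairs.

A state determines two families of probes $(y,S)$:
\begin{enumerate}[label=(P\arabic*),leftmargin=50pt]
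\item\label{P1} $S\subseteq V_{-y}$, $|S|\le k$, and $Sy\subseteq L(x)\cup x$ for some $x$ with $|L(x)|\le k^3$.
\item\label{P2} $S=A_y\setminus\bigcup_{z\in Y}\reach(z,E_z)$, where $Y\subseteq A_y$ has fewer than $k/2$ members, each $z\in Y$ satisfies $|U_y(z)|\le k^2$, and each $E_z\subseteq U_y(z)$ has at most $k$ members.
\end{enumerate}

\begin{algorithm}[t]
\begin{algorithmic}[1]
\State \textproc{probe}$(y,S)$ for all $y$ and all $S\subseteq V_{-y}$ with $|S|\le k/2$.
\For{$j=1,\dots,d$}
\State List the families \ref{P1} and \ref{P2} of the current state, and then run all these probes.
\EndFor
\State Run Algorithm~\ref{alg:complete} with $t=k$.
\end{algorithmic}
\caption{Learn a MAG of degree at most $k$ without undirected edges.}
\label{alg:half}
\end{algorithm}

\begin{theorem}\label{thm:half}
Let $k\ge3$ and $G\in\DMAG_{d,k}$.
Algorithm~\ref{alg:half} ends with $H$ equal to the skeleton of $G$, and it makes at most $k^{O(k^2)}d^{\lceil k/2\rceil+2}$ queries.
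Hence $Q(\DMAG_{d,k})=O_k(d^{\lceil k/2\rceil+2})$.
\end{theorem}

\noindent
The proof, in Appendix~\ref{app:half}, shows that each round settles a new node as long as any is left.

\section{Lower bounds}
\label{sec:lower}

A query with conditioning set $S$ can receive the answer ``independent'' only if $S$ separates some pair.
In lattice terms, $S$ must lie strictly below the top of $\lat_y(S)$ for some $y\notin S$.
We measure how rare such sets are.

\begin{definition}
Let $\rho(G)$ be the maximum, over $0\le s\le d$, of the fraction of $s$-element subsets of $V$ that separate some pair of nodes in $G$.
\end{definition}

\begin{lemma}\label{lem:yao}
Let $G$ be a MAG with at least one edge and degree at most $k$, where $d>6k$.
If $\mathcal G$ contains all relabellings of $G$, then $Q(\mathcal G)\ge1/(2\rho(G))$.
\end{lemma}

\noindent
This is proved in Appendix~\ref{app:yao}.
We will build sparse graphs in which every separator must contain one of a few large sets, and must avoid one of three sets of size $\Omega_k(d)$.

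\subsection{Graphs with few separators}

Fix $k\ge7$ and let $d$ be large in terms of $k$.
The nodes are a \emph{core} $u_1,\dots,u_c$ and a sequence $w_1,\dots,w_\ell$, where $c+\ell=d$.
The sequence is divided into three \emph{arms} according to the residue of the index modulo $3$.
Put $n=\lfloor\ell/9\rfloor$ and $h=\ell-3n$.
We call $\{w_1,\dots,w_h\}$ the \emph{hub}.
The last $3n$ nodes of the sequence form three sets $J_0,J_1,J_2$ of size $n$, one in each arm.
The bidirected edges are
\begin{equation}\label{eq:bi}
w_i\bi w_{i+1}\quad(1\le i<h),\qquad w_j\bi w_{j-3n-2}\quad(h<j\le\ell).
\end{equation}
The other edges come in two versions. In both, $\Pi(v)$ is a designated set of $r$ parents of $v$.

\paragraph{The graph $G_1$, with selection bias.}
Let $r=k-5$, $b=\lfloor k/2\rfloor-1$ and $\ell=\lfloor2d/(r+2)\rfloor$.
Arrange the core in a circle, and join nodes at cyclic distance at most $b$ by undirected edges.
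Add all edges $w_j\to w_{j+3}$.
Finally, give $w_j$ the parents $\Pi(w_j)=\{u_{(j-1)r+1},\dots,u_{jr}\}$, with indices taken modulo $c$.

\paragraph{The graph $G_2$, without selection bias.}
Let $r=\lceil k/2\rceil-2$, so that $2r+3\le k$.
The core consists of layers $\Lambda_0,\dots,\Lambda_{2r}$ with $|\Lambda_i|=r+i$, and $\Lambda_0$ carries a complete DAG.
Arrange each layer in a circle.
Successive nodes $v$ of $\Lambda_{i+1}$ receive successive blocks of $r$ consecutive nodes of $\Lambda_i$ as their parents $\Pi(v)$.
Give the $3r$ nodes of the last layer the additional names $w_{1-3r},\dots,w_0$; they belong to no arm.
For $j\ge1$, give $w_j$ the parents $\Pi(w_j)=\{w_{j-3},w_{j-6},\dots,w_{j-3r}\}$.
Finally, add $u_i\to w_i$ for $1\le i\le c$, unless this edge is already present.

\subsection{Consequences for query complexity}

\begin{theorem}\label{thm:lower}
For $k\ge7$ and all sufficiently large $d$, we have $G_1\in\MAG_{d,k}$ and $G_2\in\DMAG_{d,k}$, with $\rho(G_1)=O_k(d^{6-k})$ and $\rho(G_2)=O_k(d^{3-\lceil k/2\rceil})$. Consequently,
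\[
Q(\MAG_{d,k})=\Omega_k(d^{k-6}),\qquad Q(\DMAG_{d,k})=\Omega_k(d^{\lceil k/2\rceil-3}).
\]
\end{theorem}

\noindent
The proof is in Appendix~\ref{app:lower}.

\begin{remark}
The hidden structure behind these graphs is also sparse.
Replacing each bidirected edge by a hidden parent, and each undirected edge by a selected child, gives a DAG of degree at most $k$ that induces the same separations on $V$ \citep[Section~6]{richardson2002}.
\end{remark}

Corollary~\ref{cor:general} removes the factor two from the exponent of FCI+.
When spouses are unrestricted, however, the corresponding factor is necessary (Appendix~\ref{app:parents}).

\begin{proposition}\label{prop:parents}
If $t\ge1$ and $d\ge2t+2$, then $Q(\BMAG_{d,t})\ge\frac23\binom{d-2}{2t}-1$.
\end{proposition}

\section{Discussion}

For graphs of degree $k$, the exponent of $d$ in the cost of test-based causal discovery is bounded for DAGs, is $k/2+O(1)$ with hidden confounders, and is $k+O(1)$ when selection bias is allowed as well.
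The upper bounds enter one neighbourhood lattice for each node, and the lower bounds make all nontrivial lattices hard to find.

Several questions remain.
We have not determined the additive constants: the gaps between the exponents in Theorem~\ref{thm:informal} are $8$, $5$ and $3$.
We have not tried to optimize the factor $k^{O(k^2)}$ in Theorem~\ref{thm:half}.
Our algorithms assume an exact oracle and a known sparsity bound, and some of their conditioning sets are large, so a finite-sample analysis would need further assumptions.
Finally, the lower bounds concern algorithms that see only the outcomes of CI tests.
They do not cover methods that use numerical information about the distribution, such as the sizes of partial correlations.

\appendix

\section{Proofs of main results}

The proofs below use Lemmas~\ref{lem:sep}, \ref{lem:plat}, \ref{lem:yao} and~\ref{lem:walk}, which are proved independently in Appendix~\ref{app:additional}.

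\subsection{Proof of Theorem~\ref{thm:lists}}
\label{app:lists}

We begin with the property that the last line of \textsc{delete} is designed to ensure.

\begin{lemma}\label{lem:common}
In any state, let $xy$ be a deleted pair and let $v\in L(x)$ be an $H$-neighbour of $y$. Then $v\in\ant(xy)$.
\end{lemma}

\begin{proof}
Since $x\in F_{xy}$ and $v\preceq x$, we have $v\in F_{xy}$.
If $v\notin Z_{xy}$, then by Lemma~\ref{lem:sep}(c) one of the two probes with $Z_{xy}$ would have deleted $xv$ or $yv$.
Hence $v\in Z_{xy}\subseteq\ant(xy)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
(a) The graph $H$ contains the skeleton, and $\bd(x)\subseteq\ant(x)$.

(b) Suppose that $v$ and $x$ are not adjacent in $G$.
By \eqref{eq:settled}, $v\notin\ant(x)$.
Since $v$ is settled, $x\in R(v)$.
So $x\in\de(u)$ for some $G$-neighbour $u$ of $v$, and $u\ne x$.
If $u$ were not adjacent to $x$ in $G$, the pair $xu$ would be deleted by \eqref{eq:settled}.
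Lemma~\ref{lem:common} would then give $v\in\ant(xu)=\ant(x)$, a contradiction.
Thus $u$ is a common neighbour of $v$ and $x$ in $G$.

(c) Let $u\ne x$ be a parent of $v$. Then $u\preceq v\preceq x$.
If $xu$ were deleted, Lemma~\ref{lem:common} would give $v\in\ant(xu)$.
This is impossible, because $v\notin\ant(x)$ by assumption and $v\notin\ant(u)$ by \ref{A1}.
So $u\in L(x)$.

(d) Let $D$ be the set of nodes within distance two of $x$ in $G$, and let $C=L(x)\setminus D$.
Every $v\in C$ is unsettled by (b), and so has at least $(k+1)/2$ parents.
By \eqref{eq:settled}, $v\notin\ant(x)$, so by (c) all these parents lie in $C\cup D$.
Let $e_1$ be the number of edges of $G$ inside $C$, and $e_2$ the number between $C$ and $D$.
Counting first parents and then degrees gives
\[
(k+1)|C|\le2e_1+2e_2\le k|C|+e_2.
\]
Thus $|C|\le e_2$.
At most $k(k-1)$ nodes are at distance exactly two from $x$, and each has at most $k-1$ edges leaving $D$.
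Therefore $|L(x)|\le k^2+k(k-1)^2\le k^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complete}}
\label{app:complete}

The main step is the following lemma.

\begin{lemma}\label{lem:closure}
Let $x,y$ be non-adjacent nodes of a MAG and let $W=\ant(xy)$.
Suppose that $x\notin\ant(W\setminus x)$ and $y\notin\ant(W\setminus y)$.
Let $xy\cup\pa(x)\cup\pa(y)\subseteq T\subseteq W$, and suppose that every non-adjacent pair in $T$ other than $xy$ has a separator contained in $T$.
Then $x\indep y\mid T\setminus xy$.
\end{lemma}

\begin{proof}
For $u,v\in T$, possibly equal, call a walk between them a \emph{link} if it lies in $\ant(uv)$, has arrowheads at both ends, and has no non-collider in $T$.
A link between distinct nodes is $Z$-open for every $Z\subseteq T\setminus uv$.
Hence distinct linked nodes are adjacent in $G$, unless they are $x$ and $y$.

Suppose that there is a $(T\setminus xy)$-open walk from $x$ to $y$.
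It lies in $W$, and we may assume that it visits $x$ and $y$ only at its ends.
It has at least two edges.
Its first edge has no tail at $x$, because $x\notin\ant(W\setminus x)$.
Its second node is not a parent of $x$, because it would then be a non-collider in $T\setminus xy$.
So the first edge is bidirected, and likewise the last.

Let $c\notin T$ be a collider of the walk.
By \eqref{eq:arrow} there is a directed path from $c$ to $x$ or $y$.
Let $c'$ be its first node in $T$.
Since $T$ contains $\pa(x)$ and $\pa(y)$, we have $c'\notin xy$.
Insert the detour $c\to\cdots\to c'\leftarrow\cdots\leftarrow c$ at this occurrence of $c$.
After doing so for every such collider, we have a walk whose colliders all lie in $T\setminus xy$ and whose non-colliders all lie outside $T$.

From its bidirected first edge, this walk continues along directed edges up to its first collider.
There is a collider, because the last edge is bidirected.
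The same holds from the other end.
The pieces between successive colliders and endpoints have no colliders, so they are links by Lemma~\ref{lem:walk}.
Listing the colliders in order, we obtain a sequence $x,v_1,\dots,v_m,y$ such that
\begin{equation}\label{eq:seq}
m\ge1,\quad v_i\in T\setminus xy,\quad v_1\in R(x),\quad v_m\in R(y),\quad\text{consecutive terms are linked.}
\end{equation}

Take a shortest sequence with the properties \eqref{eq:seq}.
By Lemma~\ref{lem:plat}(a), $R(x)\cap R(y)\cap W=\emptyset$, so $m\ge2$.
Suppose that $v_i\in\ant(v_{i+1})$ for some $1\le i<m$.
Then the two links at $v_i$ concatenate to a link between the terms before and after $v_i$.
If $i=1$, we also have $v_2\in\de(v_1)\subseteq R(x)$ by \eqref{eq:arrow}.
So $v_i$ could be dropped, contrary to minimality.
Symmetrically, $v_{i+1}\notin\ant(v_i)$.
At the ends, $v_1\notin\ant(x)$ and $x\notin\ant(v_1)$, and similarly for $v_m$ and $y$.

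Consecutive terms are therefore distinct, hence adjacent in $G$, and the edge between them has no tail.
So $x\bi v_1\bi\cdots\bi v_m\bi y$ is a walk in $\ant(xy)$ with no non-colliders.
It is $Z$-open for every $Z$, which contradicts the maximality of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
There are $d$ rounds, fewer than $d^2$ pairs, and at most $(2\lambda+1)^{2t}$ sets $P$ for each pair. This gives the query bound.

We show by induction on $j$ that, after round $j$, every non-adjacent pair $xy$ with $|\ant(xy)|\le j$ has been deleted.
This is vacuous for $j=0$.
Let $xy$ be a non-adjacent pair that is in $H$ at the start of round $j$, and suppose that $W=\ant(xy)$ has $j$ elements.
Both nodes are settled, so $x\in R(y)$ and $y\in R(x)$.
In particular $x\notin\ant(y)$, and some edge has an arrowhead at $x$.

Suppose that $x\in\ant(w)$ with $w\ne x$.
Then $w\in R(x)$ by \eqref{eq:arrow}, so $w\notin\ant(x)$.
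Also $w\notin\ant(y)$, because $x\notin\ant(y)$.
Hence $x\notin\ant(W\setminus x)$, and symmetrically for $y$.

It follows that every pair $uv\ne xy$ in $W$ has $\ant(uv)\subsetneq W$.
If it is non-adjacent, it was deleted before round $j$.
By Theorem~\ref{thm:lists}(a), round $j$ tries $P=\pa(x)\cup\pa(y)$.
The set $T=\cl(xyP)$ lies in $W$, since $Z_{uv}\subseteq\ant(uv)$ for every deleted pair.
So $T$ satisfies the hypotheses of Lemma~\ref{lem:closure}, and $xy$ is deleted at this step if not before.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:half}}
\label{app:half}

We first check that descendants can be traced through settled nodes.

\begin{lemma}\label{lem:reach}
Suppose that $G$ has no undirected edges.
Let $A$ be an anterior set of settled nodes, let $z\in A$, and let $E=\ch(z)\cap A$.
Then $\reach(z,E)\cap A=\de(z)\cap A$.
\end{lemma}

\begin{proof}
We claim that in every generated pair $(u,v)$, we have $u\in\de(z)$ and $v\in\de(u)\setminus u$.
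This holds for the initial pairs.
If it holds for $(u,v)$ and $v\in Z_{uw}$, then $v\in\ant(uw)\setminus uw$ and $v\notin\ant(u)$.
So $w\in\de(v)\setminus v$, which proves the claim.
Thus $\reach(z,E)\subseteq\de(z)$.

Conversely, let $z=v_0\to v_1\to\cdots\to v_m$ be a shortest directed path to a node $v_m\in A\setminus z$.
The path lies in $A$, so $v_1\in E$.
By \ref{A1}, an edge between $v_{i-1}$ and $v_{i+1}$ could only be $v_{i-1}\to v_{i+1}$, which would shorten the path.
So this pair is non-adjacent, and it is deleted by \eqref{eq:settled}.
Its stored separator contains $v_i$, since otherwise $v_{i-1}\to v_i\to v_{i+1}$ would be open.
By induction, every pair $(v_i,v_{i+1})$ is generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
After the first line, every node with at most $k/2$ parents is settled.
Consider the state at the start of a round, and suppose that some node is unsettled.
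Choose an unsettled $y$ that minimizes $|\{v:v\preceq y\}|$ and, subject to this, minimizes $|\ant(y)|$.
Then all members of $A_y$ and all parents of $y$ are settled.
We show that the round probes $y$ with a member of $\plat_y$.

\emph{Case 1: $y\preceq x$ for some $x\in\pa(y)$.}
Then $y\in L(x)\setminus\ant(x)$.
Theorem~\ref{thm:lists}(c) gives $\pa(y)\subseteq L(x)\cup x$, and Theorem~\ref{thm:lists}(d) gives $|L(x)|\le k^3$.
So $(y,\pa(y))$ belongs to \ref{P1}.

\emph{Case 2: $\pa(y)\subseteq A_y$.}
The set $A_y$ is anterior, because $u\in\ant(v)$ and $v\prec y$ imply $u\prec y$.
It does not contain $y$, so it contains no descendant of $y$.
Putting $Y=\spo(y)\cap A_y$, we therefore have
\[
A_y\cap R(y)=A_y\cap\de(Y).
\]
Since $y$ is unsettled, it has more than $k/2$ parents, and so $|Y|<k/2$.
For $z\in Y$ let $E_z=\ch(z)\cap A_y$.
Then $|E_z|\le k$, and $E_z\subseteq U_y(z)$ by Theorem~\ref{thm:lists}(a).
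All of $A_y$ is settled, so $|U_y(z)|\le k^2$ by Theorem~\ref{thm:lists}(b).
By Lemma~\ref{lem:reach}, the corresponding probe in \ref{P2} uses $S=A_y\setminus R(y)$.
This set contains $\pa(y)$ and avoids $R(y)$, so $S\in\plat_y$.

In both cases the round settles $y$.
After $d$ rounds every node is settled, and Theorem~\ref{thm:complete} applies with $t=k$ and $\lambda=k^2$.

It remains to count the queries.
The first line makes at most $d^{\lfloor k/2\rfloor+1}$ probes.
Each of the $d$ rounds makes at most
\[
d\,(k^3+2)^{k+1}+d\,\bigl(d\,(k^2+1)^k\bigr)^{\lceil k/2\rceil-1}
\]
probes, and a probe costs fewer than $d$ queries.
Algorithm~\ref{alg:complete} and the deletions add $(2k^2+1)^{2k}d^3+O(d^4)$.
As $\lceil k/2\rceil+2\ge4$, the total is at most $k^{O(k^2)}d^{\lceil k/2\rceil+2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

We use the following estimate, familiar from the two-families inequality of \citet{bollobas1965}.

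\begin{lemma}\label{lem:slice}
If $S$ is a uniformly random subset of $V$ of any given size, then
\[
\mathbb P\bigl(S\in[I,V\setminus J]\bigr)\le\binom{|I|+|J|}{|I|}^{-1}.
\]
\end{lemma}

\begin{proof}
The interval is empty unless $I\cap J=\emptyset$.
In that case the events $\{S\cap(I\cup J)=I'\}$, for $I'\subseteq I\cup J$ with $|I'|=|I|$, are disjoint and equally likely, and our event is one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We check in turn (i) the degrees, (ii) that the graphs are MAGs, (iii) what a separator must avoid, and (iv) what it must contain.

(i) In \eqref{eq:bi}, a node of $J_0J_1J_2$ has one spouse, which lies in the hub.
A hub node $w_i$ has at most three spouses, and at most two if $i\le h-3n-2$.

In $G_1$, an arm node has degree at most $r+2+3=k$.
The choice of $\ell$ gives $r\ell\le2c$, so a core node has at most two children and degree at most $2b+2\le k$.
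Moreover $c=r\ell/2+O_k(1)$ and $h\ge2\ell/3$, so $rh\ge c$ for large $d$.
Hence every core node has a child in the hub.

In $G_2$, a node of $\Lambda_i$ with $i<2r$ has at most $\lceil r(r+i+1)/(r+i)\rceil=r+1$ children in $\Lambda_{i+1}$.
A node of the last layer or of an arm belongs to at most $r$ sets $\Pi(w_j)$.
So core nodes have degree at most $2r+2$.
Here $c$ does not depend on $d$, so $c\le h-3n-2$ for large $d$.
The additional edges $u_i\to w_i$ thus end at hub nodes with at most two spouses, and arm nodes have degree at most $2r+3\le k$.
Again every core node has a child in the hub.

(ii) In both graphs there are no directed cycles, and no arrowhead meets an undirected edge.
An edge with a tail at an arm node stays in that arm, while every bidirected edge joins two different arms.
So both graphs are ancestral, and $\ant(xy)$ meets at most two arms for any $x,y$.

Suppose that non-adjacent nodes $x,y$ are not separated by $\ant(xy)\setminus xy$.
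A shortest open walk is then a path $x,v_1,\dots,v_m,y$ in $\ant(xy)$ whose inner nodes are all colliders.
We have $v_1\in R(x)$ and $v_m\in R(y)$.
By Lemma~\ref{lem:plat}(a), $v_1\in\ant(y)\setminus\ant(x)$ and $v_m\in\ant(x)\setminus\ant(y)$, so $m\ge2$.
An edge $x\to v_1$ would give $v_m\in\ant(x)\subseteq\ant(y)$.
So the first edge is bidirected, and likewise the last.

Thus $\ant(xy)$ contains a path of three bidirected edges.
Its two inner nodes each have at least two spouses, so they are consecutive hub nodes $w_i,w_{i+1}$.
The only other possible spouses of $w_i$ are $w_{i-1}$ and $w_{i+3n+2}$, and both lie in the third arm.
So $\ant(xy)$ meets all three arms, a contradiction.
Both graphs are therefore maximal.

(iii) Suppose that $S$ meets each of $J_0,J_1,J_2$.
The edges $w_j\to w_{j+3}$ then put the whole hub in $\ant(S)$.
The hub is connected by bidirected edges, and every other node has a child or a spouse in the hub.
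So any two nodes outside $S$ are joined by a walk whose inner nodes are all colliders in the hub.
This walk is $S$-open.
Hence every separator avoids some $J_a$.

(iv) For $G_2$, let $\mathcal I$ consist of the sets $\Pi(v)$ with $v\notin\Lambda_0$.
Suppose that $S$ contains none of them, and let $x,y\notin S$.
Starting from $x$, we can step repeatedly to a parent outside $S$ until we reach $\Lambda_0$, and likewise from $y$.
The two nodes reached are equal or adjacent.
This gives a walk from $x$ to $y$ that has no colliders and avoids $S$.
It is $S$-open by Lemma~\ref{lem:walk}.

For $G_1$, let $\mathcal I$ consist of the sets $\Pi(w_j)$ and of all unions of two disjoint arcs of $b$ consecutive core nodes.
Suppose that $S$ contains no member of $\mathcal I$.
List the core nodes outside $S$ in cyclic order.
Consecutive ones are adjacent unless at least $b$ nodes of $S$ lie between them, and this happens at most once.
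So these nodes induce a connected undirected graph.
Every arm node has a parent among them.
Again any $x,y\notin S$ are joined by a walk that has no colliders and avoids $S$.

By (iii) and (iv), every separator lies in an interval $[I,V\setminus J_a]$ with $I\in\mathcal I$ and $a\in\{0,1,2\}$.
In both graphs $n=\Omega_k(d)$.
Lemma~\ref{lem:slice} and a union bound give
\begin{align*}
\rho(G_1)&\le3d\binom{n+r}{r}^{-1}+3d^2\binom{n+2b}{2b}^{-1}=O_k(d^{6-k}),\\
\rho(G_2)&\le3d\binom{n+r}{r}^{-1}=O_k(d^{3-\lceil k/2\rceil}).
\end{align*}
The first line uses $r=k-5$ and $2b\ge k-3$, and the second uses $r=\lceil k/2\rceil-2$.
The bounds on $Q$ now follow from Lemma~\ref{lem:yao}.
\end{proof}

\section{Additional proofs}
\label{app:additional}

\subsection{Proof of Lemma~\ref{lem:sep}}
\label{app:sep}

All three parts follow from one observation about walks.

\begin{lemma}\label{lem:walk}
In an ancestral graph, let $v$ be a non-collider on a walk between $x$ and $y$.
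Then $v\in\ant(xy)$, or $v\in\ant(c)$ for some collider $c\notin\ant(v)$ of the walk.
In particular, if the walk lies in $\ant(xyT)$, then $v\in\ant(xy)$ or $v\in\ant(z)$ for some $z\in T\setminus\ant(v)$.
\end{lemma}

\begin{proof}
Leave $v$ along an edge of the walk that has a tail at $v$, and continue up to the first collider or endpoint.
Every node passed is left through a tail.
Indeed, if it was entered through an arrowhead, this holds because it is a non-collider, and if it was entered along an undirected edge, it holds by \ref{A2}.
So $v\in\ant(u)$ for every node $u$ reached.
If we stop at a collider $c$, entered from $u$, then $c\notin\ant(u)$ by \ref{A1}, and hence $c\notin\ant(v)$.
For the last claim, note that $c\in\ant(z)$ and $c\notin\ant(v)$ imply $z\notin\ant(v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
(a) Otherwise choose $v\in Z\setminus\ant(xy)$ with $\ant(v)$ maximal under inclusion.
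There is a $(Z\setminus v)$-open walk between $x$ and $y$.
It is not $Z$-open, so it has $v$ as a non-collider.
Lemma~\ref{lem:walk} gives $z\in Z$ with $\ant(v)\subsetneq\ant(z)$.
Then $z\notin\ant(xy)$, contrary to the choice of $v$.

(b) Suppose that $v\in F$ and $w\in\ant(v)\setminus F$.
There is a $Zw$-open walk between $x$ and $y$, and it lies in $\ant(xyZv)$.
It is not $Z$-open, so $v\notin\ant(xyZ)$.
Since $v\in F$, it is not $Zv$-open either, so it has $v$ as a non-collider.
Lemma~\ref{lem:walk} with $T=Zv$ gives $v\in\ant(xyZ)$, a contradiction.

(c) Otherwise, concatenate $Z$-open walks from $x$ to $v$ and from $v$ to $y$.
The result lies in $\ant(xyZv)$ and has no non-collider in $Z$.
It is not $Zv$-open, so it has $v$ as a non-collider.
By Lemma~\ref{lem:walk}, $v\in\ant(xyZ)$.
The walk is then $Z$-open, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:plat}}
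\label{app:plat}

\begin{proof}
(a) By \ref{A1}, $y\notin R(y)$.
Every node of $R(y)$ carries an arrowhead.
So if $v\in R(y)$ and $v\in\ant(w)$, then $w\in\de(v)\subseteq R(y)$ by \eqref{eq:arrow}.

(b) and (c) Let $S\in[\bd(y),V_{-y}\setminus R(y)]$, and let $u\in V_{-y}$ lie outside $\bd(y)\cup R(y)$.
By (a), an $(S\setminus u)$-open walk from $y$ to $u$ avoids $R(y)$.
The node after its last visit to $y$ therefore lies in $\bd(y)\subseteq S\setminus u$ and is a non-collider.
This is impossible, so $y\indep u\mid S\setminus u$.

Applying this to the set $\bd(y)$ itself shows that $\bd(y)$ separates $y$ from $S\setminus\bd(y)$.
No neighbour of $y$ can be separated from $y$, so $m(y;S)=\bd(y)$ throughout the interval.
Conversely, each $u\in R(y)$ is joined to $y$ by a path through $R(y)$ without colliders, and this path is $\bd(y)$-open.
So any set $S$ with $m(y;S)=\bd(y)$ contains $\bd(y)$ and avoids $R(y)$.
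\end{proof}

\subsection{Proof of Lemma~\ref{lem:yao}}
\label{app:yao}

\begin{proof}
We use the averaging argument of \citet{yao1977}.
Run an algorithm with at most $q$ queries and success probability $2/3$ on a uniformly random relabelling of $G$.
Fix its random choices so that it still succeeds with probability at least $2/3$.
Consider the run in which every answer is ``dependent''.
This run has fixed conditioning sets and a fixed output.

Each of these sets separates some pair in the relabelled graph with probability at most $\rho(G)$.
So the actual run differs from this one with probability at most $q\rho(G)$.
A given pair is adjacent in the relabelled graph with probability at most $k/(d-1)\le1/6$.
Since $G$ has an edge, the fixed output has the correct skeleton with probability at most $1/6$.
Hence $2/3\le q\rho(G)+1/6$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:parents}}
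\label{app:parents}

\begin{proof}
Fix two nodes $x,y$.
For each $P\subseteq V\setminus xy$ of size $2t$, split $P$ into halves $P_1,P_2$, and let $G_P$ have the edges
\[
x\leftarrow v\bi y\quad(v\in P_1),\qquad x\bi v\to y\quad(v\in P_2),\qquad x\bi v\bi y\quad(v\notin xyP).
\]
This graph is ancestral, and no node has more than $t$ parents.
Two nodes outside $xy$ are separated by $S$ exactly when $S\cap xy=\emptyset$.
The nodes $x$ and $y$ are separated by $S$ exactly when $S=P$.
All other pairs are adjacent.
So the graphs $G_P$ belong to $\BMAG_{d,t}$ and are pairwise inequivalent.

A query with conditioning set $S$ has the same answer in all $G_P$ with $P\ne S$.
A deterministic algorithm with $q$ queries therefore follows one common run on all but at most $q$ of these graphs, and is correct on at most $q+1$ of them.
Averaging over $P$ and over the random choices of an algorithm gives $q+1\ge\frac23\binom{d-2}{2t}$.
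\end{proof}

\end{document}
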